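\documentclass{amsart}
\usepackage{lmodern,microtype}
\usepackage{amsthm,amssymb,amsmath,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exe}[thm]{Example}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{subsection}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cc}[1]{\mathcal{#1}}
\newcommand{\rr}[1]{\mathrm{#1}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Classical and irregular Hodge degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
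Let $(U_b,f_b)$ be a family of smooth complex varieties with regular functions, parametrized by a curve. The irregular Hodge filtrations on the twisted de Rham cohomologies form vector bundles, whose ranks Qin and Zhang identified with classical limiting Hodge numbers. In this paper, we study their degrees. We prove a product formula expressing the Griffiths height of the limiting Hodge structure through variances of irregular Hodge numbers attached to clusters of critical values; the Cornalba--Harris formula is a special case. We then show that the positivity theorems of Griffiths and Fujita--Kawamata hold for the irregular Hodge filtration across arbitrarily wild degenerations, with an explicit gain over the classical degree. For pure families whose vanishing cycles have finite monodromy, all the degrees vanish only in the isotrivial case.
\end{abstract}

\maketitle

\section{Introduction}

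Let $U$ be a smooth quasi-projective complex variety of dimension $n$ with a regular function $f$. The twisted de Rham cohomology
\[
\rr{H}^i_{\rr{dR}}(U,f)=\bb{H}^i\bigl(U,(\Omega^\bullet_U,\dd+\dd f)\bigr)
\]
has a decreasing \emph{irregular Hodge filtration} indexed by $\bb{Q}$. It goes back to Deligne \cite{Del07} and was developed in \cite{Sab10,ESY17,SY15,Sab18}. Qin and Zhang \cite[Thm.~1.1.1]{QZ26} proved that the dimensions of its graded pieces are the Hodge numbers of the limit of $\rr{H}^i(U,f^{-1}(t))$ as $t\to\infty$. They deduced that these dimensions are constant in families of non-degenerate functions; see also \cite{Wan26}.

When $(U,f)$ moves over a curve, these dimensions are the ranks of vector bundles, and the next invariants are the degrees. Much of the global theory of classical variations of Hodge structure rests on degrees. They are non-negative and detect isotriviality \cite{Gri70,Pet84}, the smallest Hodge bundle is nef \cite{Kaw81,FF14}, and their sum is the height of a motive over a function field \cite{Kat18}. The classical proofs use Schmid's theory of degenerations. In the twisted setting, the Gauss--Manin connection has an irregular singularity wherever a critical value of $f$ escapes to infinity. The behaviour of the filtration at such points is raised as an open question in \cite[\S1.d]{SY15} and in the introduction of \cite{Sab18}.

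We show that the degrees, both classical and irregular, are governed by the irregular Hodge \emph{numbers} of the degenerations.

\subsection{Main result}
Let $B$ be a smooth projective connected complex curve with function field $K$. By a \emph{family} we mean a mixed Hodge module $M$ on $\bb{A}^1_t\times B^\circ$, where $B^\circ\subset B$ is a dense open set that we are free to shrink. We index it so that the fibres $M_b$ are mixed Hodge modules on $\bb{A}^1$. The main example is $M_b=\cc{H}^{i-n}f_{b*}\bb{Q}^{\rr{H}}_{U_b}$.

All our statements are homogeneous under finite extensions of $K$, and we make such extensions freely. In particular, we fix a finite set $\Sigma\subset K$ with $|\Sigma|\geq 2$ containing the singular points of $M$. The family gives rise to three kinds of filtered flat bundles on $B^\circ$:
\begin{itemize}
\item the bundle $H(M)$ of the spaces $\rr{H}^1_{\rr{dR}}(\bb{A}^1,M_b\otimes e^t)$, with the irregular Hodge filtration;
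\item the limit at infinity $M_\infty$, with its Hodge filtration indexed by $\bb{Q}$ (see \S\ref{ss:emhs});
\item the vanishing cycles $\phi_cM$, for $c\in\Sigma$.
\end{itemize}
In the main example, the fibres of $H(M)$ are the spaces $\rr{H}^i_{\rr{dR}}(U_b,f_b)$, and those of $M_\infty$ are the limits of $\rr{H}^i(U_b,f_b^{-1}(t))$. The theorem of Qin and Zhang says that $F^aH(M)$ and $F^aM_\infty$ have the same rank.

Each of these flat bundles $E$ has a canonical extension to $B$, due to Deligne and Malgrange. We write $\deg F^aE$ for the degree of the subbundle of this extension determined by $F^aE$. The \emph{height} of $E$ is
\[
h(E)=\sum_a a\deg\gr_F^aE=\int_{\bb{R}}\deg F^aE\;\dd a .
\]

Let $x\in B$, with local coordinate $u$. Following \cite{DDMM23}, a \emph{cluster} at $x$ is a set
\[
\fs=\{c'\in\Sigma\mid \ord_x(c'-c)\geq\rho\},\qquad c\in\Sigma,\ \rho\in\bb{Z}.
\]
Substitute $t=c+u^\rho\tau$ and take nearby cycles along $u=0$. The result is a mixed Hodge module on $\bb{A}^1_\tau$. We denote by $\Sp(\fs)$ the multiset of jumps of its irregular Hodge filtration, which depends only on $\fs$. For instance, if the critical values in $\fs$ merge at an isolated singularity, then $\Sp(\fs)$ is the spectrum of that singularity.

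Suppose that $|\fs|\geq2$. The \emph{depth} of $\fs$ is $d_\fs=\min_{c,c'\in\fs}\ord_x(c-c')$. Let $\fs'$ run through the maximal proper subclusters of $\fs$, write $y_+=\max(y,0)$, and put
\begin{align*}
\nu(\fs)&=\sum_{\gamma\in\Sp(\fs)}\gamma^2-\sum_{\fs'}\sum_{\gamma\in\Sp(\fs')}\gamma^2,\\
\Delta_a(\fs)&=\sum_{\gamma\in\Sp(\fs)}(\gamma-a)_+-\sum_{\fs'}\sum_{\gamma\in\Sp(\fs')}(\gamma-a)_+ .
\end{align*}
We will see that the two multisets being compared have the same size and mean, so that $\nu(\fs)=2\int\Delta_a(\fs)\,\dd a$. Thus $\nu(\fs)$ measures the variance lost when the cluster breaks up. Sums over $(x,\fs)$ run over all $x\in B$ and all clusters at $x$ with $|\fs|\geq2$. Only finitely many of these have non-zero depth.

\begin{thm}[Product formula]\label{thm:product}
For every family $M$, the numbers $\Delta_a(\fs)$ and $\nu(\fs)$ are non-negative, and
\[
h(M_\infty)-\sum_{c\in\Sigma}h(\phi_cM)=\frac12\sum_{x,\fs}d_\fs\,\nu(\fs).
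\]
\end{thm}

The formula holds in every dimension and for each cohomology group separately, with no condition on the degenerations. For proper Morse functions the terms $h(\phi_cM)$ vanish, and the height of $M_\infty$ becomes a sum of local terms.

\begin{rmk}
For double covers of the line, Theorem~\ref{thm:product} is the formula of Cornalba and Harris \cite{CH88}; see Example~\ref{ex:CH}. For general covers of the line, the Hodge class is computed in \cite{KKZ11,GK11}, and Mordant \cite{Mor22} computes Griffiths heights of pencils of hypersurfaces. The variance of the spectrum of an isolated singularity appears in Hertling's work on the $G$-function \cite{Her01}, and in the asymptotics of the BCOV invariant found by Eriksson and Freixas i Montplet \cite{EF26}.
\end{rmk}

\subsection{Positivity of irregular Hodge bundles}
We call a family \emph{pure} if it is a pure Hodge module. All the objects above depend only on the exponential mixed Hodge structures defined by $M$. Hence the results on pure families apply to $\rr{H}^i_{\rr{dR}}(U_b,f_b)$ when $f_b$ is proper, or non-degenerate in the sense of Katz \cite[Prop.~5.2.1]{QZ26}.

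\begin{thm}\label{thm:positive}
Let $M$ be a family and let $a\in\bb{Q}$.
\begin{enumerate}
\item We have $\deg F^aH(M)\geq0$.
\item If $M$ is pure, then
\[
\deg F^aH(M)\;\geq\;\deg F^aM_\infty+\sum_{x,\fs}(-d_\fs)_+\,\Delta_a(\fs).
\]
\item If $M$ is pure, the smallest non-zero $F^aH(M)$ is a nef vector bundle on $B$.
\end{enumerate}
\end{thm}

So the equality of ranks in \cite{QZ26} turns into an inequality of degrees. The correction comes from the clusters of negative depth, which occur exactly at the irregular singular points of $\mathrm{End}\,H(M)$. The bound is attained for the Airy equation (Example~\ref{ex:airy}). We do not obtain an exact formula for $\deg F^aH(M)$ in general.

\subsection{Families of height zero}
For a pure family, the two theorems combine to give
\begin{equation}\label{eq:combined}
h(H(M))\geq h(M_\infty)+\frac12\sum_{x,\fs}(-d_\fs)_+\nu(\fs)=\sum_ch(\phi_cM)+\frac12\sum_{x,\fs}(d_\fs)_+\nu(\fs).
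\end{equation}
We call $M$ \emph{isotrivial} if, after a finite extension of $K$ and up to summands pulled back from $B^\circ$, it is a direct sum of translates $t\mapsto t+g$, $g\in K$, of products $N\boxtimes\bb{L}$. Here $N$ is a Hodge module on $\bb{A}^1_{\bb{C}}$ and $\bb{L}$ is a variation on $B^\circ$ with flat Hodge filtration.

\begin{thm}\label{thm:zero}
Let $M$ be a pure family. Suppose that for each $c\in\Sigma$, the monodromy around $t=c$ has finite order on $\phi_cM$. Then the following are equivalent:
\begin{enumerate}
\item $h(H(M))=0$;
\item the irregular Hodge filtration is flat;
\item $M$ is isotrivial.
\end{enumerate}
\end{thm}

The hypothesis holds for proper Morse functions; we have not been able to remove it. The classical height cannot replace $h(H(M))$ here. Indeed $h(M_\infty)=0$ whenever the limit is of Hodge--Tate type, as is expected for the mirrors of Fano manifolds \cite{KKP17,QZ26}.

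\subsection{Organization}
Section~\ref{s:prelim} recalls the Hodge theory that we use and computes irregular Hodge numbers on a single line. In Section~\ref{s:models} we spread the line over $K$ to a surface whose singular fibres are the trees of clusters, and prove a Riemann--Roch formula on it. Sections~\ref{s:product}, \ref{s:positive} and \ref{s:zero} contain the proofs of the three theorems, in order. Section~\ref{s:examples} gives examples.

\section{Preliminaries}\label{s:prelim}
In this section, we fix conventions and treat Hodge modules on one affine line.

\subsection{Variations and their degrees}
We use the mixed Hodge modules of \cite{Sai90} with complex coefficients, that is, direct summands of complexified real ones, as in \cite{DS13}. A \emph{variation} $\bb{V}$ is an admissible graded-polarizable variation of mixed Hodge structure with quasi-unipotent local monodromies. Its algebraic flat bundle is denoted by $\cc{V}$.

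Along a boundary divisor $z=0$, let $\cc{V}^{\geq\beta}$ be the Deligne lattice on which the residue has eigenvalues in $[\beta,\beta+1)$. We call these eigenvalues its \emph{exponents}, and we say that its sections have \emph{order} $\geq\beta$. The spaces $\gr^\beta=\cc{V}^{\geq\beta}/\cc{V}^{>\beta}$ carry the induced filtration, and $\psi_z\bb{V}=\bigoplus_{\beta\in[0,1)}\gr^\beta$.

Let $E$ be any algebraic flat bundle on $B^\circ$. After a finite extension of $K$, its formalization at each point of $B$ is a sum $\bigoplus_g e^g\otimes E_g$, where each $E_g$ is regular with unipotent monodromy. The lattices of the $E_g$ with nilpotent residue define the \emph{canonical extension} of $E$. It has degree zero, is exact in $E$, and commutes with further base change. For a variation on a curve, $\deg F^p\cc{V}$ can also be computed without base change. It is the degree of $F^p$ on any Deligne lattice, plus the sum of the exponents occurring in this subbundle.

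We use the following facts about variations on curves.
\begin{enumerate}
\item[(H1)] The canonical extension of $F^p\cc{V}$ is exact in $\bb{V}$, and $\deg F^p\cc{V}\geq0$. If $\bb{V}$ is pure and $h(\bb{V})=0$, then the Hodge filtration is flat and the monodromy is unitary \cite{Gri70,Pet84,Kas86}.
\item[(H2)] If $F^{p+1}\cc{V}=0$, the canonical extension of $F^p\cc{V}$ is nef \cite{Kaw81,FF14}.
\end{enumerate}
Over a base of any dimension, we also have:
\begin{enumerate}
\item[(H3)] A pure variation is a direct sum of variations with irreducible local systems. On an irreducible local system, a polarizable variation is unique up to a shift of the indices \cite[Prop.~1.13]{Del87}.
\end{enumerate}

\subsection{Exponential mixed Hodge structures}\label{ss:emhs}
Let $\Pi$ be the exact projector onto the mixed Hodge modules on $\bb{A}^1$ without cohomology \cite{KS11}. There is a morphism $N\to\Pi N$ whose kernel and cokernel are constant. The functor $N\mapsto H(N)$ is exact, kills constant modules, and is strict for the irregular Hodge filtration. It takes additive convolution to the filtered tensor product. This last fact is the Thom--Sebastiani formula of \cite[Chap.~3]{Sab18}.

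We view multisets of rational numbers as elements $Y=\sum n_\gamma[\gamma]$ of $\bb{Z}[\bb{Q}]$, and we put $g(Y)=\sum n_\gamma g(\gamma)$ for any function $g$. We write $\Sp(N)=\sum_\gamma\dim\gr_F^\gamma H(N)\,[\gamma]$, and $\Hdg(V)=\sum_p\dim\gr^p_FV\,[p]$ for a mixed Hodge structure $V$.

Near $t=\infty$ we have $\Pi N=\bb{W}[1]$ for a variation $\bb{W}$. We set $N_\infty=\psi_{1/t}\bb{W}$ and
\[
F^aN_\infty=\bigoplus_{\beta\in[0,1)}F^{\lceil a-\beta\rceil}\gr^\beta_\infty\cc{W}.
\]
The stationary phase formula \cite[Prop.~3.0.1]{QZ26} states that
\begin{equation}\label{eq:QZ}
\dim F^aH(N)=\dim F^aN_\infty .
\end{equation}
Its proof involves only the filtered $\cc{D}$-modules, so it holds with complex coefficients.

For a variation $\bb{V}$ on an open subset of $\bb{A}^1$ and a point $c\in\bb{A}^1$, put
\[
Y_c(\bb{V})=\sum_{p,\,\beta\in[0,1)}\dim\gr^p_F\gr^\beta_c\,[p+1-\beta],\qquad
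Y_\infty(\bb{V})=\sum_{p,\,y\in(0,1]}\dim\gr^p_F\gr^y_\infty\,[p+y].
\]

\begin{lem}\label{lem:limit}
If $N$ is generically $\bb{V}[1]$, then
\[
\Sp(N)=Y_\infty(\bb{V})+\sum_i(-1)^i\Hdg\,\rr{H}^i_c(\bb{A}^1,N).
\]
If a family $M$ is generically $\bb{V}[1]$, then
\[
\deg F^aM_\infty=\sum_{y\in(0,1]}\deg F^{\lceil a-y\rceil}\gr^y_\infty\cc{V}+\sum_i(-1)^i\deg F^{\lceil a\rceil}\rr{H}^i_c(\bb{A}^1,M).
\]
\end{lem}

\begin{proof}
All sides are additive and vanish on constant modules, so we may assume that $N=\Pi N$. Then $\rr{R}\Gamma_c(\bb{A}^1,N)$ is the cohomology of $\bb{V}$ on a punctured disc at infinity, whose class is $[\gr^0_\infty]-[\gr^0_\infty(-1)]$. This cancels the terms with $y=1$ and replaces them by those with $y=0$. We conclude by \eqref{eq:QZ}. The same equality of classes holds for variations on $B^\circ$, which gives the second formula by (H1).
\end{proof}

\subsection{Kontsevich complexes}\label{ss:kont}
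Let $\Sigma\subset\bb{C}$ be finite and non-empty. Let $\bb{V}$ be a variation on $\bb{A}^1-\Sigma$, let $j$ be the inclusion of this open set in $\bb{A}^1$, and put $N=j_*\bb{V}[1]$. Write $\Omega=\Omega^1_{\bb{P}^1}(\log(\Sigma\cup\infty))$. Let $\cc{V}_\alpha$, resp.\ $\cc{V}_+$, be the lattice of sections of order $\geq0$ along $\Sigma$ and of order $\geq\alpha$, resp.\ $>0$, at infinity. For $\alpha\in(0,1]$, consider the complexes in degrees $0$ and $1$
\[
K_+(\bb{V})=\bigl[\cc{V}_+\xrightarrow{\nabla}\cc{V}_+\otimes\Omega\bigr],\qquad
K_\alpha(\bb{V})=\bigl[\cc{V}_\alpha\xrightarrow{\nabla+\dd t}\cc{V}_{\alpha-1}\otimes\Omega\bigr].
\]
The subcomplex $F^q$ consists of $F^q$ in degree $0$ and $F^{q-1}$ in degree $1$.

The filtered complex $K_+$ computes $\rr{R}\Gamma_c(\bb{A}^1,j_*\bb{V})$ by \cite[3.11]{Sai90}. Since $\Sigma\neq\varnothing$, the only non-zero group is $\bb{H}(\bb{V})=\rr{H}^0_c(\bb{A}^1,N)$. By strictness,
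\begin{equation}\label{eq:vanish}
\bb{H}^i(\bb{P}^1,\gr^p_FK_+)=0\quad\text{for }i\neq1 .
\end{equation}

\emph{Throughout the paper we write $a=q-1+\alpha$, with $q\in\bb{Z}$ and $\alpha\in(0,1]$.} The following lemma is the version with coefficients of a comparison made in \cite{ESY17}.

\begin{lem}\label{lem:kont}
We have $F^aH(N)=\bb{H}^1(\bb{P}^1,F^qK_\alpha)$, and the other hypercohomology groups of $F^qK_\alpha$ vanish.
\end{lem}

\begin{proof}
The irregular Hodge filtration comes from a filtration of the twisted de Rham complex whose spectral sequence degenerates at $E_1$ \cite{Sab10,ESY17,SY15}. It suffices to show that its step $F^a$ is quasi-isomorphic to $F^qK_\alpha$. On $\bb{A}^1$ this is the usual logarithmic comparison.

Near infinity put $z=1/t$, $\partial=\nabla_{\partial_z}-z^{-2}$ and $L^p=z^{-1}F^p\cc{V}^{\geq\alpha-1}$. By definition, the step $F^a$ is the complex $\partial\colon G^q\to G^{q-1}$, where $G^p=\sum_{k\geq0}\partial^kL^{p+k}$. Since $G^{q-1}=L^{q-1}+\partial G^q$, it is quasi-isomorphic to its subcomplex
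\[
G^q\cap\partial^{-1}L^{q-1}\longrightarrow L^{q-1}.
\]
We must show that the first term is $z^2L^q=F^q\cc{V}^{\geq\alpha}$. It contains $z^2L^q$, because $\partial(z^2L^p)\subset L^{p-1}$ for all $p$.

Conversely, $\partial$ lowers the order by exactly $2$, so an element $\sum_{k\leq k_0}\partial^kl_k$ of the first term has order $\geq\alpha$. This forces $l_{k_0}\in z^2L^{q+k_0}$. If $k_0>0$, then $\partial l_{k_0}\in L^{q+k_0-1}$ and we can lower $k_0$. If $k_0=0$, we are done.
\end{proof}

\subsection{The defect of a variation}
Keep the notation of \S\ref{ss:kont}. We define $\Delta_a(\bb{V})$ and $\nu(\bb{V})$ as the values of the functions $r_a(\gamma)=(\gamma-a)_+$ and $\gamma^2$ on
\[
\Sp(j_*\bb{V}[1])-\sum_{c\in\Sigma}Y_c(\bb{V}).
\]
Put $\br{\gamma}=\{\gamma\}(1-\{\gamma\})$, where $\{\gamma\}$ is the fractional part. Let $T_a$ be the function supported on $[q-1,q]$ and given there by
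\begin{equation}\label{eq:tent}
T_a(q-1+y)=\min(\alpha,y)-\alpha y=\tfrac12\bigl(\br{\alpha}+\br{y}-\br{y-\alpha}\bigr).
\end{equation}

\begin{lem}\label{lem:defect}
We have
\begin{align*}
\Delta_a(\bb{V})&=(1-\alpha)\deg F^{q-1}\cc{V}+\alpha\deg F^q\cc{V}+\sum_cT_a(Y_c)-T_a(Y_\infty),\\
\nu(\bb{V})&=2\int\Delta_a(\bb{V})\,\dd a=2h(\bb{V})+\sum_c\br{Y_c}-\br{Y_\infty}.
\end{align*}
\end{lem}

\begin{proof}
Let $m=|\Sigma|$, and let $n_p$ and $e_p$ be the rank and the degree of $\gr^p_F\cc{V}_+$. By \eqref{eq:vanish} and Riemann--Roch,
\[
\dim\gr^p_F\bb{H}(\bb{V})=e_{p-1}+mn_{p-1}-e_p-n_p .
\]
The function $g=r_a+T_a$ is affine on each interval $[p,p+1]$. Its slope $s_p$ there is $0$, $1-\alpha$ or $1$, according as $p<q-1$, $p=q-1$ or $p\geq q$. Lemma~\ref{lem:limit} now gives
\[
g(\Sp N)-\sum_cg(Y_c)=\sum_ps_p\bigl(e_p+\text{sum of the exponents of }\gr^p_F\cc{V}_+\bigr)=\sum_ps_p\deg\gr^p_F\cc{V}.
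\]
As $T_a$ vanishes on $\bb{Z}$, this is the first formula. It shows that $\Delta_a=0$ for $|a|\gg0$, so the two multisets have the same size and mean. The second formula follows by integration, using $2\int T_a(\gamma)\,\dd a=\br{\gamma}$.
\end{proof}

\begin{rmk}\label{rmk:Gm}
If $|\Sigma|=1$, the weight-graded pieces of $\bb{V}$ are sums of variations of rank one, by (H3). Hence all $\deg F^p\cc{V}$ vanish and $Y_c=Y_\infty$. Moreover $\bb{H}(\bb{V})=0$.
\end{rmk}

\section{Riemann--Roch on models of the line}\label{s:models}
In this section, $\Sigma\subset K$ has at least two elements, $\bb{V}$ is a variation on the complement of $\Sigma$ in $\bb{A}^1\times B^\circ$, and $\bb{H}$ is the variation on $B^\circ$ with fibres $\bb{H}(\bb{V}_b)$. We fix $a\in\bb{Q}$.

\subsection{Models}\label{ss:models}
Choose a finite set $\Theta\supset B-B^\circ$ outside which the elements of $\Sigma$ are regular and pairwise distinct. For each $x\in\Theta$, choose an integer $R_x$ larger than all $|d_\fs|$, and put $R=\sum R_x$.

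By blowing up a $\bb{P}^1$-bundle at smooth points of fibres, we obtain a smooth projective surface $\pi\colon S\to B$, equal to $\bb{P}^1\times(B-\Theta)$ away from $\Theta$, with the following fibre over $x\in\Theta$. It is a reduced tree of lines, with one component $C$ for each disc
\[
\ord_x(t-c)\geq\rho_C,\qquad c\in\Sigma,\quad \rho_C\in\bb{Z}\cap[-R_x,R_x].
\]
The function $\tau=(t-c)/u^{\rho_C}$ is a coordinate on $C$. The elements of $\Sigma\cup\{\infty\}$ give disjoint sections $\sigma_c$ and $\sigma_\infty$. Let $D$ be the union of these sections and of $\pi^{-1}\Theta$.

The \emph{outgoing} point $\tau=\infty$ of $C$ lies on its parent component, or on $\sigma_\infty$ if $\rho_C=-R_x$. The $n_C\geq1$ \emph{incoming} points lie on its children, or on some $\sigma_c$ if $\rho_C=R_x$. The components with $n_C\geq2$ correspond to the clusters with $|\fs|\geq2$, and then $\rho_C=d_\fs$.

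Call $C$ \emph{essential} if $n_C\geq2$ or $\rho_C\in\{0,\pm R_x\}$. A base change ramified to order $e$ at $x$ multiplies $R_x$ and the depths by $e$, and raises the monodromies around the essential components to the power $e$. So we may assume that these monodromies are unipotent, and that $\alpha\rho_C\in\bb{Z}$ for essential $C$. We also assume that the canonical extensions of the finitely many flat bundles on $B^\circ$ that occur below are defined over $K$.

Let $\omega=\omega_{S/B}(\sum\sigma)$, and let $w$ and $\kappa$ be the classes of $\omega$ and $\omega_{S/B}$. The divisor of $\dd t$ gives
\begin{equation}\label{eq:w}
w=\sum_c\sigma_c-\sigma_\infty+\sum_C\rho_CC .
\end{equation}
We have $w\cdot C=n_C-1$, and $w\cdot\sigma=0$ for each section. Hence $\sigma^2=-R$ and $w^2=w\cdot\kappa$.

Let $g$ be a function on the set of nodes of the fibres and of sections. Put $\partial g(C)=\sum_{\text{incoming}}g-g(\text{outgoing})$, and call a node \emph{negative} if its parent component has $\rho_C<0$. Telescoping gives
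\begin{equation}\label{eq:tele}
\begin{aligned}
\sum_C\rho_C\,\partial g(C)&=R\sum_\sigma g(\sigma)-\sum_{e\text{ node}}g(e),\\
\sum_C(-\rho_C)_+\,\partial g(C)&=\sum_{e\text{ negative}}g(e)-R\,g(\sigma_\infty).
\end{aligned}
\end{equation}

For a $\bb{Q}$-divisor $G=\sum g_iD_i$ supported on $D$, let $\cc{V}(G)$ be the lattice of sections of order $\geq-g_i$ along each $D_i$. We write $\cc{V}$ for $\cc{V}(0)$, and $\cc{V}_+$ for its sublattice of sections of order $>0$ along $\sigma_\infty$. By the nilpotent orbit theorem \cite{Sch73,Kas86}, the $F^p\cc{V}(G)$ are subbundles, and locally there are bases adapted to $F$ and to all the lattices at once.

Let $\bb{V}_C=\psi_u\bb{V}=\bigoplus_{\gamma\in[0,1)}\bb{V}^\gamma_C$ be the limit variation on the open part of $C$. At a node $e=C\cap C'$, its residue is induced by $\mathrm{Res}_{C'}-\mathrm{Res}_C$. Therefore $Y_e(\bb{V}_C)=Y_\infty(\bb{V}_{C'})$ when $C'$ is a child of $C$. We denote this multiset by $Y_e$. Similarly each section has a multiset $Y_\sigma$, which is the same on all fibres.

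\subsection{Limits}
Let $\cc{K}_+=[\cc{V}_+\to\cc{V}_+\otimes\omega]$ be the relative de Rham complex. The computation of the residue in the next lemma follows Katz \cite{Ka70}.

\begin{lem}\label{lem:can}
The sheaf $\rr{R}^1\pi_*F^q\cc{K}_+$ is the canonical extension of $F^q\bb{H}$, and the other direct images vanish. For each $x\in\Theta$, we have $\Hdg\,\bb{H}_b=\sum_{C\subset\pi^{-1}(x)}\Hdg\,\bb{H}(\bb{V}_C)$.
\end{lem}

\begin{proof}
We pass from $\cc{V}_+$ to $u\cc{V}_+$ in steps. Let $\gamma$ run increasingly through the exponents in $[0,1)$ along the components of the fibre. For each $\gamma$, replace the condition ``order $\geq\gamma$'' by ``order $>\gamma$'' on one component after another, treating parents before their children. All the intermediate lattices are stable under the logarithmic connection.

The quotient at the step $(\gamma,C)$ is a lattice of $\bb{V}_C^\gamma$. Its exponents lie in $(0,1]$ at the outgoing point and in $[0,1)$ at the incoming ones. So $\cc{K}_+/u$ is a successive extension of the filtered complexes $K_+(\bb{V}^\gamma_C)$. By \eqref{eq:vanish}, each $\gr^p_F(\cc{K}_+/u)$ has cohomology in degree $1$ only. This proves the vanishing and the last assertion, and shows that the $\rr{R}^1\pi_*F^q\cc{K}_+$ are subbundles of $\rr{R}^1\pi_*\cc{K}_+$.

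The residue of the Gauss--Manin connection is the connecting homomorphism of the absolute logarithmic de Rham complex modulo $u$. It respects the above filtration. As $C$ has multiplicity one in the fibre, $\mathrm{Res}_C$ splits the inclusion of $\cc{O}_C\,\dd u/u$ in $\Omega^1_S(\log D)|_C$. So on the quotient $(\gamma,C)$ the connecting homomorphism is induced by $\mathrm{Res}_C$, whose only eigenvalue is $\gamma$. Thus the eigenvalues of the residue lie in $[0,1)$. The monodromy is unipotent, so they vanish.
\end{proof}

We call a family \emph{punctual} if it is supported on $\Sigma$. Any family that is generically $\bb{V}[1]$ maps to $j_*\bb{V}[1]$ with punctual kernel and cokernel. For a component $C$, let $M_C$ be the nearby cycle module of $M$ on $\bb{A}^1_\tau$, as in the introduction.

\begin{prop}\label{prop:clusters}
Let $M$ be a family that is generically $\bb{V}[1]$. Then $\Sp(M_C)$ depends only on the cluster cut out by the disc of $C$, and $\Sp(\Sigma)=\Sp(M_b)$. If $n_C\geq2$ and $\fs$ is the corresponding cluster, then
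\[
\Delta_a(\fs)=\Delta_a(\bb{V}_C),\qquad\nu(\fs)=\nu(\bb{V}_C).
\]
\end{prop}

\begin{proof}
The assertions are additive and are clear for punctual families, so let $M=j_*\bb{V}[1]$. The preimage of $\bb{A}^1_\tau$ in the fibre of $S$ is the disjoint union of the affine lines $C'-\{\infty\}$, where $C'$ runs through $C$ and its descendants.

The restriction to $C'-\{\infty\}$ of the nearby cycles of $M$ on $S$ is $j_*\bb{V}_{C'}[1]$. Indeed, at an incoming point the Milnor fibre is an annulus or a punctured disc, so the adjunction map is an isomorphism on stalks. Nearby cycles commute with proper direct images, and $\rr{R}\Gamma_c$ is additive. Hence Lemma~\ref{lem:limit} gives
\[
\Sp(M_C)=Y_\infty(\bb{V}_C)+\sum_{C'}\Hdg\,\bb{H}(\bb{V}_{C'}).
\]
If $C$ has children $C_1,\dots,C_{n_C}$, meeting it at $e_1,\dots,e_{n_C}$, it follows that
\[
\Sp(M_C)-\sum_k\Sp(M_{C_k})=\Sp(j_*\bb{V}_C[1])-\sum_kY_{e_k}(\bb{V}_C).
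\]
This vanishes when $n_C=1$, by Remark~\ref{rmk:Gm}. Together with Lemma~\ref{lem:can}, this proves all the assertions.
\end{proof}

\subsection{A Riemann--Roch formula}
The lattices $F^p\cc{V}(G)$ form a parabolic bundle, which becomes an ordinary bundle on a Kawamata cover. Let $\xi_p$ and $\rr{ch}_2^p$ be the components of degree $1$ and $2$ of its parabolic Chern character. Both vanish if $F^p\cc{V}=\cc{V}$, because a logarithmic connection with nilpotent residues has trivial rational Chern classes. We have
\[
\xi_p\cdot C=\deg F^p\cc{V}_C,\qquad \xi_p\cdot\sigma=\sum_{\beta\in[0,1)}\deg F^p\gr^\beta_\sigma .
\]
Here $\gr^\beta_\sigma$ is the variation of nearby cycles on $B^\circ$. For a vector bundle $\cc{E}$ on $S$, put $\delta(\cc{E})=\deg\det\rr{R}\pi_*\cc{E}$. The next lemma is a form of the orbifold Riemann--Roch formula; compare \cite{Chi08}.

\begin{lem}\label{lem:RR}
Let $G$ be a $\bb{Q}$-divisor supported on $D$. Suppose that its coefficients along the essential components are integers, and that it has degree zero on the other components of $\pi^{-1}\Theta$ and on the sections. Let $r$ be the rank of $F^p\cc{V}$. Then
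\begin{align*}
\delta(F^p\cc{V}(G))={}&\rr{ch}_2^p+\xi_p\cdot\Bigl(G-\frac\kappa2\Bigr)+\frac r2\,G\cdot(G-w)-\sum_{\sigma}\sum_{\beta\in[0,1)}\{\beta+g_\sigma\}\deg F^p\gr^\beta_\sigma\\
&+\frac R2\sum_\sigma\sum_\beta\br{\beta+g_\sigma}-\frac12\sum_{e}\sum_\theta\br{\theta+g_{C'}-g_C}.
\end{align*}
In the second line, $\beta$ runs through the $r$ exponents of $F^p\cc{V}$ along $\sigma$. The node $e$ joins a component $C$ to its child $C'$, and $\theta$ runs through the $r$ exponents of $F^p\cc{V}_C$ at $e$.
\end{lem}

\begin{proof}
Put $\cc{E}=F^p\cc{V}(G)$. Since $\rr{R}\pi_*\cc{O}_S=\cc{O}_B$, Grothendieck--Riemann--Roch gives $\delta(\cc{E})=\rr{ch}_2(\cc{E})-c_1(\cc{E})\cdot\kappa/2$.

The bundle $\cc{E}$ underlies the parabolic bundle $F^p\cc{V}\otimes\cc{O}(G)$. The weights $\mu_i\in[0,1)$ of the latter along $D_i$ are the numbers $\{\beta+g_i\}$. Ordinary and parabolic Chern characters are related by
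\begin{align*}
c_1(\cc{E})&=\xi_p+rG-\sum_i\sum\mu_iD_i,\\
\rr{ch}_2(\cc{E})&=\rr{ch}_2^p+\xi_p\cdot G+\frac r2G^2-\sum_{i,\mu}\mu\,\epsilon_i^\mu+\frac12\sum_{i,k}\sum\mu_i\mu_k\,D_i\cdot D_k ,
\end{align*}
see \cite[\S3.1]{Moc06} and \cite{IS08}. Here the unindexed sums run through an adapted basis. The number $\epsilon^\mu_i$ is the degree of the corresponding piece $F^p\gr^\beta$ of the limit variation on $D_i$, plus its rank times $G\cdot D_i$.

Along essential components all the weights vanish. On the other components $\epsilon^\mu_C=0$ by Remark~\ref{rmk:Gm}, and $\kappa\cdot C=0$. The sections meet only essential components and satisfy $\kappa\cdot\sigma=-\sigma^2=R$. This accounts for all the terms in the statement but the last one.

What remains is the vertical part of the quadratic term. Since $-C^2$ is the number of nodes on $C$, it equals $-\frac12\sum_e\sum(\mu_{C'}-\mu_C)^2$. Put $\eta=\{\mu_{C'}-\mu_C\}=\{\theta+g_{C'}-g_C\}$. As $\mu_{C'}-\mu_C$ is $\eta$ or $\eta-1$, we have
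\[
(\mu_{C'}-\mu_C)^2=\br{\eta}+(2\eta-1)(\mu_{C'}-\mu_C).
\]
At the two nodes of an inessential component $C$, the multisets of pairs $(\mu_C,\eta)$ agree, by Remark~\ref{rmk:Gm} and because $G\cdot C=0$. So the terms $(2\eta-1)(\mu_{C'}-\mu_C)$ add up to zero.
\end{proof}

The lemma applies to $G=0$ and $G=w$. For these, \eqref{eq:tele} turns its second line into
\begin{equation}\label{eq:second}
\frac12\sum_C\rho_C\,\partial\br{Y^p}(C),
\end{equation}
where $Y^p$ is the part of $Y$ coming from $F^p$. We also note that, for $k=0,1$,
\begin{equation}\label{eq:plus}
\delta(F^p\cc{V}\otimes\omega^k)-\delta(F^p\cc{V}_+\otimes\omega^k)=\deg F^p\gr^0_{\sigma_\infty},
\end{equation}
and that Lemma~\ref{lem:can} gives
\begin{equation}\label{eq:degH}
\deg F^q\bb{H}=\delta(F^{q-1}\cc{V}_+\otimes\omega)-\delta(F^q\cc{V}_+).
\end{equation}

\subsection{Positivity of the defect}
The following result is related to the semicontinuity of the spectrum \cite{NS99}. Its proof identifies the defect with a Hodge degree of a Kummer convolution; such degrees are studied in \cite{DS13}.

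\begin{prop}\label{prop:convex}
Let $\bb{U}$ be a variation on $\bb{A}^1_{\bb{C}}-\Sigma_0$, with $\Sigma_0$ finite and non-empty. Then $\Delta_a(\bb{U})\geq0$.
\end{prop}

\begin{proof}
For $\alpha=1$, Lemma~\ref{lem:defect} gives $\Delta_a(\bb{U})=\deg F^q\cc{U}\geq0$. Let $\alpha<1$. We apply the results of this section to
\[
K=\bb{C}(s),\qquad\Sigma=\Sigma_0\cup\{s\},\qquad\bb{V}=\bb{U}\otimes(t-s)^\alpha,
\]
dividing all numbers by the degree of the base change used. By (H1), it suffices to show that
\begin{equation}\label{eq:kummer}
\Delta_a(\bb{U})=\deg F^q\bb{H}.
\end{equation}

The parabolic bundle $F^p\cc{V}$ is the pullback of $F^p\cc{U}$ under $t\colon S\to\bb{P}^1$, twisted by a flat line bundle. So $\rr{ch}_2^p=0$ and $\xi_p=(\deg F^p\cc{U})\,\Gamma$, where $\Gamma$ is a general fibre of $t$. We have $\Gamma\cdot\kappa=0$ and $\Gamma\cdot w=1$. The degrees $\deg F^p\gr^\beta_\sigma$ vanish, except that $\deg F^p\gr^\alpha_{\sigma_s}=\deg F^p\cc{U}$. So the first line of Lemma~\ref{lem:RR} contributes
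\[
(1-\alpha)\deg F^{q-1}\cc{U}+\alpha\deg F^q\cc{U}
\]
to the right-hand side of \eqref{eq:degH}.

In \eqref{eq:second}, only the clusters of non-zero depth contribute. These are $\{c,s\}$ at $s=c$, of depth $1$, and $\Sigma$ at $s=\infty$, of depth $-1$. Consider an element $q-1+y$ of $Y_c(\bb{U})$ in the first case, and of $Y_\infty(\bb{U})$ in the second, with $y\in(0,1]$. It contributes $\br{y}+\br{\alpha}-\br{y-\alpha}$ to $\partial\br{Y^{q-1}}-\partial\br{Y^q}$. By \eqref{eq:tent}, the total contribution is $\sum_cT_a(Y_c(\bb{U}))-T_a(Y_\infty(\bb{U}))$. Now \eqref{eq:kummer} follows from Lemma~\ref{lem:defect}.
\end{proof}

\section{The product formula}\label{s:product}

\subsection{Proof of Theorem~\ref{thm:product}}
The numbers $\Delta_a(\fs)$ and $\nu(\fs)$ are non-negative by Propositions~\ref{prop:clusters} and~\ref{prop:convex}.

Both sides of the formula are additive in $M$. If $M$ is a variation $\bb{L}$ placed on the section $c$, then $M_\infty$ and $\phi_cM$ are both $\bb{L}$ up to a Tate twist, and both sides vanish. So we may assume that $M=j_*\bb{V}[1]$.

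Put $\lambda=\sum_p\xi_p$, which is a finite sum. Then $h(\bb{V}_C)=\lambda\cdot C$. The vanishing cycles of $j_*\bb{V}[1]$ are its nearby cycles up to Tate twists, so $h(\phi_cM)=\lambda\cdot\sigma_c$. By Lemma~\ref{lem:limit}, we have $h(M_\infty)=h(\bb{H})+\lambda\cdot\sigma_\infty$.

Lemma~\ref{lem:RR}, together with \eqref{eq:second} and \eqref{eq:plus}, gives
\[
\delta(F^p\cc{V}_+\otimes\omega)-\delta(F^p\cc{V}_+)=\xi_p\cdot w,\qquad
\delta(\cc{V}_+)=\frac12\sum_C\rho_C\,\partial\br{Y}(C).
\]
We sum \eqref{eq:degH} over $q$. The terms $\delta(F^p\cc{V}_+)$, which involve the unknown numbers $\rr{ch}^p_2$, cancel except for $\delta(\cc{V}_+)$. Using \eqref{eq:w}, we get
\[
h(\bb{H})=\lambda\cdot w+\delta(\cc{V}_+)=\sum_c\lambda\cdot\sigma_c-\lambda\cdot\sigma_\infty+\sum_C\rho_C\Bigl(h(\bb{V}_C)+\frac12\partial\br{Y}(C)\Bigr).
\]
By Lemma~\ref{lem:defect}, the last bracket is $\nu(\bb{V}_C)/2$. It vanishes if $n_C=1$, and it equals $\nu(\fs)/2$ otherwise, by Proposition~\ref{prop:clusters}. \qed

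\section{Positivity of irregular Hodge bundles}\label{s:positive}
In this section, we prove Theorem~\ref{thm:positive}. We keep the notation of Section~\ref{s:models}.

\subsection{The Deligne--Malgrange lattice}
Put
\[
P=\sigma_\infty+\sum_C(-\rho_C)_+\,C .
\]
By \eqref{eq:w}, $\dd t$ is a section of $\omega(P)$ without zeros on the support $|P|$. We extend $K_\alpha$ to the complex
\[
\cc{K}=\bigl[\cc{V}(-\alpha P)\xrightarrow{\nabla+\dd t}\cc{V}((1-\alpha)P)\otimes\omega\bigr]
\]
on $S$. Note that $P$ is the polar divisor of the relative form $\dd t$, which in general differs from that of $t$. The exponential factors in the next proposition are known \cite{Rou07}; what we need is the lattice.

\begin{prop}\label{prop:DM}
The sheaf $\rr{R}^1\pi_*\cc{K}$ is the canonical extension of $H(j_*\bb{V}[1])$. On every fibre of $\pi$, the complex $\cc{K}$ has cohomology in degree $1$ only.
\end{prop}

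\begin{proof}
On $\cc{K}((k+1)P)/\cc{K}(kP)$ the differential is the multiplication by $\dd t$, which is bijective. So $\cc{K}\to\cc{K}(*P)$ is a quasi-isomorphism. The terms are flat over $B$, so the same holds modulo $u^l$ at any $x\in B$.

The complement of $|P|$ in the fibre over $x$ has one connected component $Z_C$ for each $C$ with $\rho_C=0$. It consists of $C-\{\infty\}$ and the descendants of $C$. For $x\notin\Theta$, we let $C$ be the whole fibre. Therefore
\[
\bb{H}^i(S,\cc{K}/u^l)=\bigoplus_C\bb{H}^i(Z_C,\cc{K}/u^l).
\]
Near $Z_C$ we have $t=c+\tau$ with $\tau$ regular, and $\cc{K}$ is the relative de Rham complex of the logarithmic connection $(\cc{V},\nabla+\dd\tau)$.

Filter $\cc{K}/u$ as in the proof of Lemma~\ref{lem:can}. On a proper descendant $C'$ of $C$ the form $\dd\tau$ vanishes, and the quotients are the complexes $K_+(\bb{V}^\gamma_{C'})$. On $C-\{\infty\}$ they are logarithmic de Rham complexes of $\cc{V}^\gamma_C\otimes e^\tau$. These have no $\bb{H}^2$ because the line is affine, and no $\bb{H}^0$ because $\cc{V}^\gamma_C$ is regular. This proves the second assertion. It also shows that the completed stalk of $\rr{R}^1\pi_*\cc{K}$ is the direct sum of the free modules $L_C=\varprojlim_l\bb{H}^1(Z_C,\cc{K}/u^l)$.

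The Gauss--Manin connection of $\nabla+\dd\tau$ on $L_C$ is logarithmic. As in Lemma~\ref{lem:can}, its residue has eigenvalues in $[0,1)$. The construction of the Gauss--Manin connection from the absolute de Rham complex commutes with restriction to $Z_C$, and there the absolute form $\dd t$ is $\dd c+\dd\tau$. So the formalization of $H(j_*\bb{V}[1])$ at $x$ is $\bigoplus_Ce^c\otimes L_C[u^{-1}]$. By our choice of $K$ the regular factors have unipotent monodromy, so the residues on the $L_C$ are nilpotent.
\end{proof}

\subsection{The degree inequality}

\begin{lem}\label{lem:euler}
For $M=j_*\bb{V}[1]$, we have
\[
-\deg\det\rr{R}\pi_*F^q\cc{K}=\deg F^aM_\infty+\sum_C(-\rho_C)_+\,\Delta_a(\bb{V}_C).
\]
\end{lem}

\begin{proof}
The divisor $P$ has degree zero on all the sections, and on the components with $\rho_C>0$. If $\rho_C<0$, then $P\cdot C=-w\cdot C$. Hence $P^2=-P\cdot w$. By \eqref{eq:tele} for $g=1$, the number $P\cdot w$ is the number of negative nodes minus $R$.

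Let $k\in\{0,1\}$ and $s=k-\alpha$. Lemma~\ref{lem:RR} applies to $G=kw+sP$, and in both cases $G\cdot(G-w)=\br{\alpha}\,P\cdot w$. Modulo $\bb{Z}$, we have $g_{\sigma_\infty}=-\alpha$, and $g_{C'}-g_C=\alpha$ at the negative nodes. All the other shifts in that lemma are integers. Put
\[
t^p(e)=\frac12\sum_{\gamma\in Y^p_e}\bigl(\br{\alpha}+\br{\gamma}-\br{\gamma-\alpha}\bigr),
\]
and define $t^p(\sigma)$ in the same way. We subtract the formula for $G=kw$ from that for $G=kw+sP$, and use \eqref{eq:plus} and \eqref{eq:tele}. The result is
\begin{multline*}
\delta\bigl(F^p\cc{V}(sP)\otimes\omega^k\bigr)-\delta\bigl(F^p\cc{V}_+\otimes\omega^k\bigr)\\
=\sum_{y\in(0,1]}\lfloor y+s\rfloor\deg F^p\gr^y_{\sigma_\infty}+\sum_C(-\rho_C)_+\bigl(s\deg F^p\cc{V}_C+\partial t^p(C)\bigr).
\end{multline*}

Now subtract the case $(p,k)=(q,0)$ from the case $(p,k)=(q-1,1)$. By \eqref{eq:degH}, the left-hand side becomes $-\deg\det\rr{R}\pi_*F^q\cc{K}-\deg F^q\bb{H}$. The first sum becomes
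\[
\sum_{y\geq\alpha}\deg F^{q-1}\gr^y_{\sigma_\infty}+\sum_{y<\alpha}\deg F^q\gr^y_{\sigma_\infty},
\]
which is $\deg F^aM_\infty-\deg F^q\bb{H}$ by Lemma~\ref{lem:limit}. Finally, $t^{q-1}-t^q=T_a(Y)$ by \eqref{eq:tent}. So the second sum becomes $\sum_C(-\rho_C)_+\Delta_a(\bb{V}_C)$, by Lemma~\ref{lem:defect}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}\,(1) and (2)]
First let $M=j_*\bb{V}[1]$. The terms of $F^q\cc{K}$ are subbundles of those of $\cc{K}$. By Proposition~\ref{prop:DM}, $F^q\cc{K}$ therefore has no $\bb{H}^0$ on any fibre. Hence $\rr{R}^0\pi_*F^q\cc{K}=0$, and $\rr{R}^1\pi_*F^q\cc{K}$ is torsion-free. By Lemma~\ref{lem:kont} and Proposition~\ref{prop:DM}, the latter sheaf embeds in the canonical extension of $H(M)$ with generic fibre $F^aH(M)$, and $\rr{R}^2\pi_*F^q\cc{K}$ is torsion. So
\[
\deg F^aH(M)\geq\deg\rr{R}^1\pi_*F^q\cc{K}\geq-\deg\det\rr{R}\pi_*F^q\cc{K}.
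\]
By Lemma~\ref{lem:euler} and Proposition~\ref{prop:clusters}, this is the inequality in (2).

If $M$ is a variation $\bb{L}$ placed on the section $c$, then $H(M)=e^c\otimes\bb{L}$. So the inequality is an equality for punctual families.

Next suppose that $M$ has no non-zero punctual subobject. There is an exact sequence
\begin{equation}\label{eq:Q}
0\to M\to j_*\bb{V}[1]\to Q\to0
\end{equation}
with $Q$ punctual. On the canonical extensions, $F^aH(M)$ is the kernel of the map $F^aH(j_*\bb{V}[1])\to F^aH(Q)$, which is generically surjective by strictness. Hence
\[
\deg F^aH(M)\geq\deg F^aH(j_*\bb{V}[1])-\deg F^aH(Q).
\]
The right-hand side of (2) is additive, so the inequality holds for $M$. A pure family is the direct sum of such a family and a punctual one. This proves (2).

Finally, let $M$ be arbitrary, and let $M'$ be its convolution with a Kummer module. For a general character of finite order, the monodromy of the vanishing cycles of $M'$ does not have the eigenvalue $1$. Then $M'$ has no non-zero punctual subobject, so all $\deg F^aH(M')$ are non-negative. By the Thom--Sebastiani formula, $H(M')$ is the flat bundle $H(M)$ with a shifted filtration. This proves (1).
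\end{proof}

\subsection{Nefness of the smallest piece}

\begin{proof}[Proof of Theorem~\ref{thm:positive}\,(3)]
Punctual summands are covered by (H2), and summands pulled back from $B^\circ$ do not contribute. So we may assume that $M=j_{!*}\bb{V}[1]$, where $\bb{V}_b$ has no constant summand. Then $\rr{H}^i_c(\bb{A}^1,M_b)=0$ for $i\neq0$.

Let $p$ be the largest Hodge index of $\bb{V}$, and let $a$ be the largest element of $\Sp(M_b)$. By Lemma~\ref{lem:limit}, $a=p+\alpha$ with $\alpha\in(0,1]$. The complex $F^{p+1}K_\alpha$ is concentrated in degree $1$, so
\begin{equation}\label{eq:top}
F^aH(j_*\bb{V}[1])=\rr{H}^0(\bb{P}^1_K,F^p\cc{V}_{\alpha-1}\otimes\Omega).
\end{equation}
In \eqref{eq:Q}, the stalk of $Q$ at $c$ is the cokernel of the nilpotent monodromy operator $\rr{N}\colon\gr^0_c\to\gr^0_c(-1)$, and the map to $H(Q)$ is the residue. As $F^{p+1}=0$, strictness shows that $F^p\gr^0_c$ injects into this cokernel. So $F^aH(M)$ consists of the sections in \eqref{eq:top} that have order $>0$ along $\Sigma$.

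Let $\cc{G}\subset\rr{R}^1\pi_*F^{p+1}\cc{K}$ be the subbundle formed by these sections. It is a subsheaf of full rank of the canonical extension of $F^aH(M)$. A vector bundle on a curve with a nef subsheaf of full rank is nef. So it suffices to find such a subsheaf of $\cc{G}$.

\emph{The case $\alpha=1$.} By Lemma~\ref{lem:can}, the bundle $\pi_*(F^p\cc{V}\otimes\omega)$ is an extension of $F^p\gr^0_{\sigma_\infty}$ by $F^{p+1}\bb{H}$. The map $\bb{H}\to\rr{H}^0(\bb{A}^1,Q)$ is surjective, so by (H1) the residue map along $\Sigma$ is already surjective on $F^{p+1}\bb{H}$. Hence $\cc{G}$ is an extension of $F^p\gr^0_{\sigma_\infty}$ by $F^{p+1}\rr{H}^0_c(\bb{A}^1,M)$. Both are nef by (H2).

\emph{The case $\alpha<1$.} Taking the leading term at infinity defines a map
\[
F^aH(M)\longrightarrow F^p\gr^{\alpha-1}_{\sigma_\infty}
\]
over $K$. It is injective because $a$ is maximal, and so bijective by Lemma~\ref{lem:limit}. The canonical extension of the target is nef by (H2). We claim that it is contained in $\cc{G}$.

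Let $x\in B$; enlarging $\Theta$, we may assume that $x\in\Theta$. Let $\eta\in F^aH(M)$ be a non-zero section whose leading term lies in the canonical lattice at $x$. Let $o(C)$ be its order along a component $C$ over $x$, and put
\[
v(C)=o(C)-(1-\alpha)\rho_C .
\]
It suffices to show that $v\geq0$, for then $\eta$ is a section of $\cc{V}((1-\alpha)P)\otimes\omega$ along the whole fibre.

Suppose that $\min v<0$. Among the components where the minimum is attained, choose $C$ with $\rho_C$ minimal. The leading term of $\eta$ along $C$ is a non-zero section $\bar\eta$ of $F^p\cc{V}_C\otimes\Omega$. We bound its orders at the special points of $C$.
\begin{itemize}
\item At a node with a child $C'$, its order is at least $o(C')-o(C)\geq1-\alpha>0$. At a point of a section $\sigma_c$, its order is also positive.
\item At the node with a parent $C''$, its order is at least $o(C'')-o(C)>\alpha-1$.
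\item At a point of $\sigma_\infty$, its order is at least $\alpha-1$. If equality held, then, as $t-c=u^{\rho_C}\tau$, the leading term of $\eta$ at infinity would have order $v(C)<0$ at $x$. So here too its order is $>\alpha-1$.
\end{itemize}
Let $k$ be minimal such that $\bar\eta$ lies in $W_k\bb{V}_C$, and project $\bar\eta$ to $\bb{V}'=\gr^W_k\bb{V}_C$. By Lemma~\ref{lem:kont}, we obtain a non-zero class in $F^{a'}H(j_*\bb{V}'[1])$ for some $a'>a$. Its residues vanish, so it lies in $F^{a'}H(j_{!*}\bb{V}'[1])$. As $j_{!*}\bb{V}'[1]$ is a subquotient of $M_C$, we find that $r_a(\Sp M_C)>0$.

On the other hand, all $\Delta_a(\fs)$ are non-negative. Descending the tree from $\Sigma$, we get $r_a(\Sp M_C)\leq r_a(\Sp M_b)=0$. This contradiction proves the claim.
\end{proof}

\section{Families of height zero}\label{s:zero}
In this section, we prove Theorem~\ref{thm:zero}. We first determine when the defect vanishes, and then apply the maximum principle to a distance between singular points.

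\subsection{Vanishing of the defect}

\begin{lem}\label{lem:strict}
Let $N$ be a pure Hodge module on $\bb{A}^1_{\bb{C}}$ that is generically $\bb{U}[1]$. If $\nu(\bb{U})=0$, then $N$ is a direct sum of modules with at most one singular point each.
\end{lem}

\begin{proof}
By (H3) and Proposition~\ref{prop:convex}, we may assume that $N$ is simple. Suppose that it has at least two singular points. For a root of unity $\chi$, let $N_\chi$ be the middle convolution of $N$ with the Kummer module of monodromy $\chi$, with $N_1=N$. It is a simple pure Hodge module with the same singular points, and the monodromy of its vanishing cycles is that of $N$ multiplied by $\chi$; see \cite{Ka96,DS13}.

All $\Delta_a(\bb{U})$ vanish. For $\chi\neq1$, the generic local system of $N_\chi$ is a subquotient of the variation $\bb{H}$ in \eqref{eq:kummer}, for a suitable $\alpha$. By (H1) it is unitary. The same holds for $\chi=1$, since $\deg F^q\cc{U}=\Delta_q(\bb{U})$. By (H3), each $N_\chi$ therefore has a single generic Hodge index $p$, and so $\Sp(N_\chi)\subset[p,p+1]$.

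By the Thom--Sebastiani formula, the multisets $\Sp(N_\chi)$ are translates of $\Sp(N)$, and every class of translations in $\bb{Q}/\bb{Z}$ occurs. Hence $\Sp(N)$ is concentrated at one point.

The vanishing of all $\Delta_a$ also means that $\Sp(j_*\bb{U}[1])=\sum_cY_c(\bb{U})$. Subtracting the punctual quotient of $j_*\bb{U}[1]$, we see that $\Sp(N)$ modulo $\bb{Z}$ lists the monodromy eigenvalues on the vanishing cycles of $N$. So these eigenvalues are all equal, say to $\chi^{-1}$. The local monodromies of $N_\chi$ at finite distance are then unipotent and unitary, hence trivial. This is impossible for a simple module with two singular points.
\end{proof}

\subsection{Collapsing clusters}
Let $N$ be a perverse sheaf on a disc, with spaces of vanishing cycles $\Phi_c$. A path $\gamma$ from $c$ to $c'$ that otherwise avoids the singular points defines a \emph{transport}
\[
m(\gamma)=\mathrm{can}_{c'}\circ\mathrm{var}_c\colon\Phi_c\to\Phi_{c'}.
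\]
We use two facts from \cite{GMV96,KSS20}. First, modulo constant sheaves, $N$ is determined by the spaces $\Phi_c$, their monodromies, and the transports along a distinguished system of paths through a base point. Second, moving $\gamma$ across a singular point $c''$ changes $m(\gamma)$ by the composite of a transport from $c$ to $c''$ and a transport from $c''$ to $c'$, up to an automorphism of $\Phi_{c''}$. This is the Picard--Lefschetz formula.

We say that $N$ is \emph{split} if, modulo constant sheaves, it is a direct sum of objects with one singular point each. Equivalently, all transports between distinct points vanish.

\begin{lem}\label{lem:split}
Let $M$ be as in Theorem~\ref{thm:zero}, with $h(H(M))=0$. Let $\fs$ be a cluster of positive depth at $x$. Then, for $b$ close to $x$, the restriction of $M_b$ to a disc containing exactly the points of $\fs$ is split.
\end{lem}

\begin{proof}
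By \eqref{eq:combined}, all $h(\phi_cM)$ vanish, and $\nu$ vanishes on the clusters of positive depth. The hypothesis on the monodromy makes $\phi_cM$ a sum of pure variations. By (H1) it is unitary, so its monodromy around $x$ has finite order.

We argue by induction on $|\fs|$, so we may assume that $M_b$ is split near each maximal proper subcluster $\fs'$. Let $C$ be the component with $\rho_C=d_\fs$ corresponding to $\fs$. The perverse sheaf of $M_C$ is obtained from $M_b$ by collapsing a disc around each $\fs'$ to a point. Its space of vanishing cycles at that point is $\bigoplus_{c\in\fs'}\Phi_c$.

The splitting is unique, so this decomposition is preserved when $b$ turns around $x$. On $\Phi_c$, the resulting operator is the monodromy of $\phi_cM$ around $x$, times a power of the monodromy around $t=c$. These two commute and have finite order. So the logarithm of the unipotent part of the monodromy of $\psi_u$ is zero on all the vanishing cycles of $M_C$, and therefore on $\Pi M_C$.

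The weight filtration of $M_C$ is the monodromy filtration. Hence $M_C$ is pure modulo constant modules, and it is split by Lemma~\ref{lem:strict}. So the transports between different subclusters vanish along a distinguished system of paths. Those within a subcluster vanish by induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:zero}}
For a translate of $N\boxtimes\bb{L}$, we have $H(M)=e^g\otimes H(N)\otimes\bb{L}$ with the tensor product filtration. So (3) implies (2). Flat subbundles have degree zero, so (2) implies (1).

Assume (1). By Theorem~\ref{thm:positive}, every direct summand of $M$ has height zero. After a finite extension of $K$, we may therefore assume that $M$ is simple and that $M_b$ is isotypic. The punctual case follows from (H1), and constant modules can be discarded. So let $M=j_{!*}\bb{V}[1]$, and let $\Sigma\neq\varnothing$ now be exactly its set of singular points.

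Call $c,c'\in\Sigma$ \emph{equivalent} if $c-c'$ is constant. Suppose first that all the points are equivalent. After a translation, $\bb{V}$ is an irreducible variation on a product, so $M=N\boxtimes\bb{L}$ by (H3). Then $0=h(H(M))=\dim H(N)\cdot h(\bb{L})$, and the Hodge filtration of $\bb{L}$ is flat by (H1). So $M$ is isotrivial.

It remains to exclude the existence of two inequivalent points. Call a path \emph{linking} if it joins two inequivalent points and has non-zero transport. Linking paths exist on each fibre. Indeed, on a simple summand of $M_b$, the images of $\mathrm{var}_c$ along all paths span the generic stalk, and $\mathrm{can}_{c'}\neq0$.

For $b\in B-\Theta$, let $\ell(b)>0$ be the infimum of the Euclidean lengths of linking paths. The function $\ell$ is continuous, because nearby fibres are identified by bi-Lipschitz maps with constants close to $1$.

The infimum of the lengths in a homotopy class of paths is the length of a polygonal line with vertices at singular points. These lengths form a discrete set, so $\ell(b)$ is attained by such a line, from $c$ to $c'$ say. Change the way in which the path winds around an intermediate vertex $c''$. By the Picard--Lefschetz formula, the transport changes by composites of transports along the two parts of the line. Both parts are shorter than $\ell(b)$, and $c''$ is inequivalent to $c$ or to $c'$. So these composites vanish, and every choice of windings gives a linking path.

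In particular the line has no corner, since we could otherwise cut it. So it is the segment $[c(b),c'(b)]$, and the path is linking on whichever side it passes the other singular points of this segment. It follows that
\[
\ell(b')\leq|c(b')-c'(b')|
\]
for $b'$ near $b$, with equality at $b$. As $c-c'$ is holomorphic and not constant, the function $-\log\ell$ is subharmonic and not constant.

A subharmonic function on $B-\Theta$ that is bounded above is constant. Hence $\ell(b_k)\to0$ along a sequence $b_k$ converging to some $x\in\Theta$. For large $k$, a short linking path lies in a disc that contains exactly the points of one cluster of positive depth. This contradicts Lemma~\ref{lem:split}. \qed

\section{Examples}\label{s:examples}

\subsection{The product formula}

\begin{exe}\label{ex:CH}
Consider the family of hyperelliptic curves $y^2=\prod_{c\in\Sigma}(t-c)$ with $|\Sigma|=2g+2$, and let $M$ be given by the sign local system. Then $h(\phi_cM)=0$, and $h(M_\infty)$ is the degree $\lambda$ of the Hodge bundle of the stable model.

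For a cluster with $k$ elements, $\Sp(\fs)$ consists of $\lfloor k/2\rfloor$ copies each of $0$ and $1$, and one copy of $1/2$ if $k$ is odd. So $\sum(\gamma-\frac12)^2=\lfloor k/2\rfloor/2$. For $\fs\neq\Sigma$, let $\epsilon_\fs$ be the depth of $\fs$ minus that of its parent. Theorem~\ref{thm:product} and the product formula for the discriminant read
\[
4\lambda=(g+1)\sum_xd_\Sigma+\sum_{x,\,\fs\neq\Sigma}\epsilon_\fs\Bigl\lfloor\frac{|\fs|}2\Bigr\rfloor,\qquad
0=\binom{2g+2}2\sum_xd_\Sigma+\sum_{x,\,\fs\neq\Sigma}\epsilon_\fs\binom{|\fs|}2 .
\]
Eliminating $\sum_xd_\Sigma$, we obtain
\[
(8g+4)\lambda=\sum_{|\fs|=2i+2}2(i+1)(g-i)\,\epsilon_\fs+\sum_{|\fs|=2j+1}2j(g-j)\,\epsilon_\fs ,
\]
which is the Cornalba--Harris formula.
\end{exe}

\begin{exe}
Suppose that the general $f_b$ is a proper Morse function and that $M_\infty$ is of Hodge--Tate type, as in the setting of \cite{KKP17}. Then all the heights in Theorem~\ref{thm:product} vanish, and we get the relation
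\[
\sum_{x,\fs}d_\fs\,\nu(\fs)=0
\]
among the irregular Hodge numbers of the degenerations. A transversal passage through an $A_2$ singularity has $d_\fs=3/2$ and $\nu(\fs)=1/18$, so it contributes $1/12$.

For instance, take $f_s=z^4/4+z^2/2+sz$ on $\bb{A}^1_z$. There are two such passages, at the roots of $27s^2+4$. At $s=0$ two Morse critical values meet, with $\nu=0$. At $s=\infty$ the three critical values form a cluster of depth $-4/3$ with spectrum $\{1/4,1/2,3/4\}$, so that $\nu=1/8$. Indeed $2\cdot\frac1{12}-\frac43\cdot\frac18=0$.
\end{exe}

\subsection{The degree inequality}

\begin{exe}\label{ex:airy}
Let $f_s=z^3/3-sz$, so that $H(M)$ is the Airy connection. Its filtration jumps at $1/3$ and $2/3$, and all $\deg F^aM_\infty$ vanish. At $s=\infty$ the two critical values form a cluster of depth $-3/2$, with $\Delta_{1/2}=1/6$. Theorem~\ref{thm:positive} gives
\[
\deg F^{1/2}H(M)\geq\frac32\cdot\frac16=\frac14 .
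\]
The line bundle $F^{1/2}H(M)$ is generated over $\bb{A}^1_s$ by the class of $\dd z$. At infinity, its periods behave like $s^{-1/4}\exp(\pm\frac23s^{3/2})$. So its degree is exactly $1/4$.
\end{exe}

\end{document}
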